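# Three osculating walkers, by half-steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou used the obstinate kernel method to count three osculating walkers and to relate them to three vicious walkers. She asked for combinatorial proofs. We show that the relation follows from one observation. Up to one idle move, an osculating move is "widen a gap, then narrow a gap", and a vicious move consists of the same two half-steps in the other order. The closed form for the length generating function follows by substitution, and the proof gives an explicit bijection. We also recover D-finiteness and the refinement by the number of osculations.

## 1. Introduction

### The theorem

Three walkers start at heights $0$, $2i$ and $2i+2j$, where $i,j\ge0$. In one *move*, each walker goes up or down by $1$. A sequence of $n$ moves is a *free $(i,j)$-star* of length $n$. When the heights are $h_1,h_2,h_3$, the *state* is the pair of *gaps*
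$$(k,\ell)=\Big(\frac{h_2-h_1}{2},\frac{h_3-h_2}{2}\Big).$$

A star is *vicious* if both gaps are always positive. It is *osculating* if both gaps are always nonnegative and neither vanishes at two consecutive times. Thus osculating walkers may meet, but may not cross or share an edge.

Give a star of length $n$ with final state $(k,\ell)$ the weight $t^nx^ky^\ell$. Let $O_{i,j}(x,y)$ and $V_{i,j}(x,y)$ be the generating functions of osculating and vicious $(i,j)$-stars. Note that $V_{i,j}=0$ if $ij=0$. Let
$$T=\frac{1-4t-\sqrt{1-8t}}{4t}$$
be the unique power series satisfying $T=2t(1+T)^2$.

**Theorem 1** (Bousquet-Mélou [1, Propositions 1 and 2]). *Let $i,j\ge0$ with $(i,j)\ne(0,0)$.*

**(a)** *Osculating and vicious stars are related by*
$$(1+t)\,O_{i,j}(x,y)=x^iy^j+t\,\frac{x+y+xy}{xy}\big(V_{i,j}+V_{i+1,j}+V_{i,j+1}\big)(x,y).\tag{1}$$

**(b)** *The length generating functions lie in $\mathbb Q(t,\sqrt{1-8t})$ and are given by*
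$$(1-8t)\,V_{i,j}(1,1)=(1-T^i)(1-T^j),\tag{2}$$
$$\begin{aligned}(1-8t)\,O_{i,j}(1,1)&=1-\frac{3t}{1+t}\Big((2+T)(T^i+T^j)-(1+2T)T^{i+j}\Big)\\&=1-3\,\frac{T^{i+1}+T^{j+1}}{1+2T}+3\,\frac{T^{i+j+1}}{2+T}.\end{aligned}\tag{3}$$

**(c)** *The series $O_{i,j}(x,y)$ is D-finite: its partial derivatives span a finite-dimensional space over $\mathbb Q(t,x,y)$.*

The excluded case is trivial, since $O_{0,0}=1$ and $V_{0,0}=0$. There (2) and (c) hold but (1) does not, so the exclusion must also be understood in [1, Proposition 2].

### Previous proofs

The proof in [1] starts from a functional equation with two catalytic variables. It solves the kernel for an algebraic function $Y_0(x)$, builds an orbit of six pairs of series, and substitutes the three admissible pairs. It then eliminates unknown series and separates positive and negative parts. This is done for both models, and (1) results from comparing them.

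For part (b) alone, other proofs are known.

- Gessel wrote the first-step recurrence, guessed its solution with Maple, and checked it. This is described in [1].
- Kuba [6] solved the recurrence by an ansatz fitted to the boundary conditions.
- Chen, Dou and Zhang [5] proved the vicious formula (2) combinatorially, using a reflection that reduces three walkers to two.

The recurrence proofs are the simplest earlier proofs of (3) that I know. They need the answer or an ansatz for it, and they do not record the endpoints. Brak and Galleas [4] give a Bethe-ansatz constant-term formula for any number of osculating paths. I know of no proof of (1) besides the original one. In [1] the relation is called "intriguing", and combinatorial proofs of (a) and (b) are requested.

### What is new

The new ingredient is Lemma 2: for a single $0$–$1$ matrix $W$ with transpose $N$, the transfer matrices of the two models are
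$$WN-I\qquad\text{and}\qquad NW-I.$$
Relation (1) then follows from associativity, without solving either model. Formula (3) becomes a corollary of (2), which needs only a cut at the first contact. There is no catalytic equation, kernel orbit, guess or ansatz.

Sections 2 and 3 contain the whole proof of (a) and (b), and use no outside result. Section 4 proves (c) from the same general closure theorem of Lipshitz that [1] uses. Two complements follow. Section 5 proves the remaining proposition of [1], and Section 6 turns the proof of (1) into a bijection.

Several ideas are borrowed. Passing from $WN$ to $NW$ is a standard device, used for instance in symbolic dynamics [8]. The identity
$$(1+x+y)\Big(1+\frac1x+\frac1y\Big)=1+\frac{(1+x)(1+y)(x+y)}{xy},$$
which lies behind Lemma 2, also links the step sets of vacillating and hesitating walks [3]. The point here is that this factorization produces the osculation rule on the boundary as well. Our proof of (2) is a variant of the reduction in [5], with the reflection removed.

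## 2. Half-steps: proof of (a)

The eight moves change the state by
$$(0,0),\quad(0,0),\quad\pm(1,0),\quad\pm(0,1),\quad\pm(1,-1).\tag{4}$$
Put
$$P=\{(k,\ell):k,\ell\ge1\},\qquad Q=\{(k,\ell):k,\ell\ge0\}\setminus\{(0,0)\},$$
and call the states in $Q\setminus P$ *contacts*.

From a state in $P$, an osculating star may make all eight moves. They all lead into $Q$, because no move decreases both gaps. At a contact, the two touching walkers must separate and the third is free. So there are two moves:
$$(0,\ell)\to(1,\ell)\text{ or }(1,\ell-1),\qquad\quad(k,0)\to(k,1)\text{ or }(k-1,1).\tag{5}$$

Let $A$ be the $Q\times Q$ matrix that counts osculating moves from one state to another. Let $B$ be its restriction to $P\times P$. Then $A^n$ and $B^n$ count osculating and vicious stars of length $n$ by their initial and final states.

Let $E=\{(0,0),(1,0),(0,1)\}$. Define the $Q\times P$ matrix $W$ ("widen at most one gap") by
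$$W(q,p)=\begin{cases}1&\text{if }p-q\in E,\\0&\text{otherwise,}\end{cases}$$
and let $N$ ("narrow at most one gap") be its transpose. All these matrices have finitely many nonzero entries in each row, so their products are defined and associative.

**Lemma 2.** $\;WN=I+A\;$ *and* $\;NW=I+B$.

*Proof.* The nine differences $e-e'$ with $e,e'\in E$ are the eight vectors (4) and one extra $(0,0)$.

The entry $NW(p,p')$ counts the pairs $(e,e')$ with $p-e'+e=p'$ and $p-e'\in Q$. The last condition holds for every $p\in P$. Hence $NW=I+B$.

The entry $WN(q,q')$ counts the pairs $(e,e')$ with $q+e-e'=q'$ and $q+e\in P$. If $q\in P$, the last condition always holds, and we get row $q$ of $I+A$. If $q=(0,\ell)$, it forces $e=(1,0)$. The three choices of $e'$ then give $q'=(0,\ell)$, $(1,\ell)$ and $(1,\ell-1)$, that is, $q$ itself and the two moves (5). The case $q=(k,0)$ is symmetric. ∎

By the lemma, $AW=WNW-W=WB$. Therefore
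$$A^{n+1}+A^n=A^nWN=WB^nN\qquad(n\ge0).\tag{6}$$
Multiplying by $t^{n+1}$ and summing over $n$ gives
$$(1+t)\sum_{n\ge0}t^nA^n=I+t\,W\Big(\sum_{n\ge0}t^nB^n\Big)N.$$

Apply both sides to the column vector $(x^ky^\ell)_{(k,\ell)\in Q}$ and read entry $(i,j)$. The left side gives $(1+t)O_{i,j}(x,y)$. On the right, $N$ multiplies each monomial indexed by $P$ by $1+1/x+1/y$. The middle factor turns the monomials into the series $V$, and $W$ adds the entries at $(i,j)$, $(i+1,j)$ and $(i,j+1)$. This is (1). ∎

## 3. The first contact: proof of (b)

Fix two of the three walkers in a free star. Half their height difference changes by $-1$, $0$, $+1$ under $2$, $4$, $2$ of the eight moves, respectively. Let $F$ count, by length, the sequences of moves that stop when this quantity has first dropped by $1$. A first drop by $g$ is a succession of $g$ such sequences, so it is counted by $F^g$. Considering the first move gives $F=2t+4tF+2tF^2$. Hence $F=T$.

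An *approach* is a star that starts in $Q$ and stops at its first contact. It has length $0$ if it starts at a contact. For a function $f(k,\ell)$, let $\langle f\rangle_{i,j}$ be the sum of $t^nf(k,\ell)$ over all approaches from $(i,j)$, where $n$ is the length and $(k,\ell)$ is the final state.

**Lemma 3.** *For $(i,j)\in Q$,*
$$\langle T^{k+\ell}\rangle_{i,j}=T^{i+j}\qquad\text{and}\qquad\langle1\rangle_{i,j}=T^i+T^j-T^{i+j}.$$

*Proof.* The free stars that stop when walkers 1 and 2 first meet are counted by $T^i$. Cut such a star at its first contact $(k,\ell)$. The first piece is an approach, and the possible second pieces are counted by $T^k$. Hence $\langle T^k\rangle_{i,j}=T^i$.

A star can leave $P$ only through a contact, so the same cut applies to walkers 2, 3 and to walkers 1, 3. It gives $\langle T^\ell\rangle_{i,j}=T^j$ and $\langle T^{k+\ell}\rangle_{i,j}=T^{i+j}$. Finally, at a contact one of $k,\ell$ is zero, so $1=T^k+T^\ell-T^{k+\ell}$. ∎

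A free star is either vicious or an approach followed by arbitrary moves. Thus
$$\frac1{1-8t}=V_{i,j}(1,1)+\frac{T^i+T^j-T^{i+j}}{1-8t},$$
which is (2). Now put $x=y=1$ in (1) and insert (2):
$$(1+t)(1-8t)\,O_{i,j}(1,1)=1-8t+3t\Big(3-(2+T)(T^i+T^j)+(1+2T)T^{i+j}\Big).$$
Dividing by $1+t$ gives the first line of (3). The second line follows because $T=2t(1+T)^2$ gives
$$\frac t{1+t}=\frac{T}{(2+T)(1+2T)}.\qquad∎$$

For example, at $i=j=1$ we have $(1+t)O_{1,1}(1,1)=1+\frac92T+3T^2$, that is,
$$O_{1,1}(1,1)=\frac{3-15t-4t^2-3(1-t)\sqrt{1-8t}}{8t^2(1+t)}=1+8t+40t^2+236t^3+\cdots.$$

## 4. D-finiteness: proof of (c)

We use a standard consequence of Lipshitz's theorem on diagonals [7], stated in [2, Proposition 1]:

> If a power series in $t$ with coefficients in $\mathbb Q[x^{\pm1},y^{\pm1}]$ is rational, then its *positive part*, formed by the terms with positive exponents of both $x$ and $y$, is D-finite.

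Let $i,j\ge1$ and $(a_1,a_2,a_3)=(0,i,i+j)$. Let $S=(1+x)(1+y)(x+y)/(xy)$ be the generating polynomial of (4). The classical Lindström–Gessel–Viennot argument shows that $V_{i,j}(x,y)$ is the positive part of
$$\frac1{1-tS}\sum_{\sigma\in\mathfrak S_3}\operatorname{sgn}(\sigma)\,x^{a_{\sigma(2)}-a_{\sigma(1)}}\,y^{a_{\sigma(3)}-a_{\sigma(2)}}.$$

Indeed, this positive part counts, with sign $\operatorname{sgn}(\sigma)$, the triples of walks in which walker $r$ starts at $2a_{\sigma(r)}$ and the final heights strictly increase. If any walkers meet, exactly one pair does so at the earliest meeting time. Exchanging their paths up to that time is a sign-reversing involution. In the remaining triples the order never changes, so they are the vicious stars, with $\sigma$ the identity.

Hence every $V_{i,j}$ is D-finite. By (1), $O_{i,j}$ is a $\mathbb Q(t,x,y)$-linear combination of D-finite series, so it is D-finite too. This completes the proof of Theorem 1. ∎

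## 5. Counting osculations

An *osculation* is a visit to a contact before the final time. Let $\Omega_{i,j}$ count osculating $(i,j)$-stars with weight $t$ per move and $u$ per osculation.

**Theorem 4** ([1, Proposition 3]). *For $(i,j)\in Q$,*
$$(1-8t)\,\Omega_{i,j}=1-\frac{4-u}{(1+T)^2-uT^2}\left(T^{i+1}+T^{j+1}-\frac{2(1+T)-u}{2(1+T)-uT}\,T^{i+j+1}\right).$$

*Proof.* Let $\alpha$ be the total weight of the osculating $(i,j)$-stars that end at a contact. Let $\beta$ be the same sum with an extra factor $T^d$, where $d=k+\ell$ is the nonzero final gap. Removing the last move of a star gives $\Omega_{i,j}=1+8t(\Omega_{i,j}-\alpha)+2ut\alpha$, that is,
$$(1-8t)\,\Omega_{i,j}=1-2t(4-u)\,\alpha.\tag{7}$$

A star counted by $\alpha$ is either an approach or can be cut at its last osculation. In the second case it consists of:

1. a shorter star ending at a contact, say with nonzero gap $d$;
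2. one move of weight $ut$, leading to $(1,d)$ or $(1,d-1)$ up to exchanging the gaps;
3. an approach.

By Lemma 3,
$$\langle T^{k+\ell}\rangle_{1,d}+\langle T^{k+\ell}\rangle_{1,d-1}=(1+T)T^d,\qquad
\langle1\rangle_{1,d}+\langle1\rangle_{1,d-1}=2T+(T^{-1}-T)T^d.$$
Therefore
$$\beta=T^{i+j}+ut(1+T)\beta,\qquad
\alpha=T^i+T^j-T^{i+j}+2utT\alpha+ut(T^{-1}-T)\beta.$$
Using $2t=T/(1+T)^2$, we obtain in turn
$$\beta=\frac{2(1+T)\,T^{i+j}}{2(1+T)-uT},\qquad
(1-2utT)\,\alpha=T^i+T^j-\frac{2(1+T)-u}{2(1+T)-uT}\,T^{i+j}.$$
Since $2t/(1-2utT)=T/\big((1+T)^2-uT^2\big)$, substitution in (7) proves the theorem. ∎

## 6. The bijection

Identity (6) is the coefficientwise form of (1). We now make it bijective.

Take a black copy of $Q$ and a white copy of $P$, and join $q$ to $p$ when $W(q,p)=1$. The resulting graph is a wedge of the honeycomb lattice. For each vertex $v$, choose a neighbour $v^*$, and call the two-edge walk $v\,v^*\,v$ *idle*.

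By Lemma 2, the non-idle two-edge walks from black vertices encode the osculating moves, and those from white vertices encode the vicious moves. The only choice in this encoding is which of the two non-idle closed walks at a state of $P$ means "all up" and which means "all down". Fix it arbitrarily.

Both sides of (6) now count walks
$$q_0\,p_0\,q_1\,p_1\cdots q_n\,p_n\,q_{n+1}$$
with given black endpoints.

- On the left, no block $q_r\,p_r\,q_{r+1}$ with $0\le r<n$ is idle. Such a walk is an osculating star of length $n$ if the last block is idle, and of length $n+1$ otherwise.
- On the right, no block $p_r\,q_{r+1}\,p_{r+1}$ with $0\le r<n$ is idle. Such a walk is a vicious star of length $n$ with a half-step added at each end.

Consider a three-edge walk from a black vertex that does not begin with an idle walk. If it ends with an idle walk, apply the rule
$$q\;p\;p^*\,p\ \longmapsto\ q\;q^*\,q\;p.$$
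Otherwise leave it unchanged.

This is an endpoint-preserving bijection onto the three-edge walks from a black vertex that do not end with an idle walk. Indeed, the walks with neither end idle are fixed. On each side, the remaining walks are indexed by the edges $qp$ with $(q^*,p^*)\ne(p,q)$, and the rule matches them.

The rule thus turns an osculating move followed by a half-step into a half-step followed by a vicious move. Apply it to the segments $q_r\,p_r\,q_{r+1}\,p_{r+1}$ for $r=n-1,n-2,\dots,0$, in this order. The successive applications realize the equalities
$$A^nWN=A^{n-1}WBN=\cdots=WB^nN$$
bijectively, so their composition is a bijection proving (1). Together with Section 3, this gives the combinatorial proofs requested at the end of [1].

**Remark.** Let $o_{i,j}(n)$ count osculating $(i,j)$-stars of length $n$ that end in state $(1,0)$. It is noted in [1] that $o_{1,0}(n)-o_{0,1}(n)=(-1)^n$, and that this "does not seem to be combinatorially obvious". In our graph, the black vertices $(1,0)$ and $(0,1)$ have the same unique neighbour $(1,1)$. So the corresponding rows of $W$ agree, and by (6) the difference changes sign at each step. It equals $1$ at $n=0$.
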